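\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oph}{\operatorname{Op}_h}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\DY}{\Delta_Y}
\newcommand{\HY}{\mathcal{H}_Y}
\newcommand{\Dk}{\mathcal{D}_\kappa}
\newcommand{\ttau}{\tilde{\tau}}

\begin{document}

\title[Wave trains and the scattering matrix]{Wave trains and the semiclassical
scattering matrix for a manifold with infinite cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}

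\begin{abstract}
Christiansen and Uribe showed that, under a polynomial resolvent bound, the
semiclassical scattering matrix of a manifold with infinite cylindrical end is
microlocally a Fourier integral operator quantizing the scattering map. We give
a short proof of both versions of their theorem. A long incoming wave train,
evolved by the Schr\"odinger group for one fixed time, solves the stationary
equation up to $O(h^\infty)$ in the interaction region. Its reflected part,
restricted to a cross section, is a Fourier integral operator, and one
application of the resolvent bound identifies this operator with the scattering
matrix.
\end{abstract}

\maketitle

\section{Introduction}

In many scattering problems the semiclassical scattering matrix quantizes the
map that sends incoming classical trajectories to outgoing ones; see
\cite{Ale,HW,Ing}. Christiansen and Uribe \cite{CU} established this for
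manifolds with infinite cylindrical ends, and deduced an equidistribution
theorem for the phase shifts. This note gives a simpler proof of their two main
theorems, with the same hypotheses and conclusions.

We keep their setting. Let $X=X_C\cup X_\infty$ be a smooth connected Riemannian
manifold, where $X_C$ is compact with boundary $Y$, possibly disconnected, and
$X_\infty=(-4,\infty)_r\times Y$ carries the metric $dr^2+g_Y$. The function $r$
is extended smoothly to $X$ with $r\le-4$ on $X_C$. Laplacians are nonnegative,
and
\[
P=h^2\Delta_X+V_0+h^2V_2,
\]
where $V_0$ and $V_2$ are real, smooth, and supported in $X_C$. We write $\Oph$
for any of the usual semiclassical quantizations on $Y$.

\subsection{The scattering map}\label{ss:map}
Let $\Phi_t$ be the Hamilton flow of $p=|\xi|^2+V_0$. Points of $T^*X_\infty$
are written $(r,\rho;\zeta)$, with $\zeta=(y,\eta)\in T^*Y$. Over the end,
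$\rho$ and $|\eta|$ are constant along the flow and $\dot r=2\rho$. For
$|\eta|<1$ put
\[
H(\zeta)=\sqrt{1-|\eta|^2},\qquad \nu_\pm(\zeta)=(0,\pm H(\zeta);\zeta)\in p^{-1}(1).
\]
Let $\Dk$ be the set of $\zeta$ for which $\Phi_t\nu_-(\zeta)$ lies over
$X_\infty$ for all large $t$. Such a trajectory comes in along the end with
$\rho<0$, spends some time over $X_C$, and then goes out for good with $\rho>0$.
It crosses $\{r=0\}$ for the second and last time at some $t_+(\zeta)>0$, and
the \emph{scattering map} $\kappa$ is defined by
\[
\Phi_{t_+(\zeta)}\nu_-(\zeta)=\nu_+(\kappa(\zeta)).
\]
The crossings are transversal. Hence $\Dk$ is open, $t_+$ is smooth, and
$\kappa$, being a Poincar\'e map, is smooth and symplectic.

\subsection{The scattering matrix}\label{ss:matrix}
Put
\[
\tau=(I-h^2\DY)^{1/2},\qquad \Pi_b=\one_{[0,b]}(h^2\DY),\qquad
\Pi=\Pi_1,\qquad \HY=\Pi L^2(Y),
\]
where the square root has nonnegative real and imaginary parts. On the end,
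$P-1=(hD_r)^2-\tau^2$. Call $h$ a \emph{threshold} if $1\in\spec(h^2\DY)$. The
following facts, for a fixed $h$ that is not a threshold, are classical; see
\cite[Chapter 6]{Mel}, \cite{Chr} and \cite[Section 2]{CD}.
\begin{enumerate}
\item[(S1)] For each $f\in\HY$ there is a solution of $(P-1)F=0$ with
\begin{equation}\label{eq:F}
F=e^{-ir\tau/h}f+e^{ir\tau/h}f_+\quad\text{for }r\ge0,\qquad f_+\in L^2(Y).
\end{equation}
The function $\Pi f_+$ depends only on $f$. The \emph{scattering matrix} is
$Sf=\Pi f_+$, and $S_U=\tau^{1/2}S\tau^{-1/2}$ is unitary on $\HY$.
\item[(S2)] The $L^2$ solutions of $(P-1)\phi=0$, if there are any, decay
exponentially with their derivatives. If $e\in L^2(X)$ is supported in
$\{r\le0\}$ and is orthogonal to them, then
\[
w=(P-1-i0)^{-1}e:=\lim_{\delta\downarrow0}(P-1-i\delta)^{-1}e
\]
exists in $H^2_{\rm loc}$. It satisfies $(P-1)w=e$, and $w=e^{ir\tau/h}w_+$ for
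$r\ge0$, with $w_+\in L^2(Y)$.
\end{enumerate}
At a threshold $h$, the operators $S$ and $S_U$ are defined as their limits as
$h'\uparrow h$. We extend both by zero on $\HY^\perp$.

\subsection{Main results}
For $0<b\le1$ set
\[
M_b(h)=\big\|\Pi_b\,\one_{[0,1]}(r)\,(P-1-i0)^{-1}\,
\one_{(-\infty,0]}(r)\big\|_{L^2(X)\to L^2(X)} .
\]
We say that $M_b$ is \emph{polynomially bounded} if there are $C_0,N_0,h_0>0$
such that $M_b(h)\le C_0h^{-N_0}$ for $0<h\le h_0$. The next two statements are
Theorems 1.4 and 1.5 of \cite{CU}.

\begin{theorem}\label{thm:1}
Assume that $M_1$ is polynomially bounded, and let $\psi\in C_c^\infty(\Dk)$.
Then $S\Oph(\psi)$ and $S_U\Oph(\psi)$ are semiclassical Fourier integral
operators associated with the graph of $\kappa$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $X=\R\times Y_0$, with $Y_0$ a closed Riemannian manifold and with the
product metric outside a compact set. Assume that $[P,\Delta_{Y_0}]=0$ and that
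$M_b$ is polynomially bounded for each $b<1$. Then the conclusion of Theorem
\ref{thm:1} holds for every $\psi\in C_c^\infty(\Dk)$.
\end{theorem}

Remark \ref{rmk:sym} shows in addition that, for $S_U$, the symmetry assumptions
in Theorem \ref{thm:2} can be dropped.

\subsection{Idea of the proof}
Take the exact incoming wave $e^{-ir\tau/h}\Pi\Oph(\psi)f$ on the end, and cut
it off by a function $\beta(r)$ equal to $1$ on a long interval. This \emph{wave
train} solves the stationary equation except at its front and back edges. Let it
evolve for a time $T$. The group commutes with $P$, so the two errors just travel
along the classical flow. If $T$ is large and the train is long enough, then at
time $T$ the front edge has scattered and left $\{r<1\}$, while the back edge has
not yet arrived. The evolved train therefore solves the stationary equation in
$\{r<1\}$ up to $O(h^\infty)$.

Near $r=0$ this solution is the incident wave plus a reflected wave, and the
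value of the latter at $r=0$ should be $S\Oph(\psi)f$. The resolvent bound
confirms it. The result is the formula
\begin{equation}\label{eq:formula}
(I+S)\Oph(\psi)=\Big(e^{-iT(P-1)/h}\,\beta(r)\,e^{-ir\tau/h}\,
\Pi\Oph(\psi)\Big)\Big|_{r=0}+O(h^\infty),
\end{equation}
where the propagator is taken on a closed manifold containing a large part of
$X$. The Fourier integral structure is read off by setting $r=0$ in an
oscillatory integral.

\subsection{Background and related work}
The closest work is \cite{CU}, which contains the only other proof of these
theorems that we know. There the Poisson operator is approximated by gluing a
time integral of the propagator to the incoming and outgoing resolvents of
$\R\times Y$, which leaves four error terms. Further lemmas move the cutoffs in
the resolvent hypothesis and bound $\|S\|$. The resulting expression for $S$ is
then shown to be a clean, non-transversal composition of Fourier integral
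operators. The wave train replaces this parametrix, and none of these steps is
needed here. We use no result of \cite{CU}; our inputs are (S1), (S2), and the
textbook facts stated in Section \ref{s:prelim}.

Several ideas are borrowed. Building an approximate generalized eigenfunction
from the propagator and correcting it with the resolvent is the strategy of
Ingremeau \cite{Ing} and of \cite{CU}, and Lemma \ref{l:stab} is a form of their
correction step. Finite-time propagation was combined with resolvent bounds by
Robert and Tamura \cite{RT} and by Alexandrova \cite{Ale}. Obtaining a stationary
state from a wave that has been switched on for a long time is the classical
principle of limiting amplitude. Lagrangian solutions carried by a flow-out go
back to Maslov and to Duistermaat and H\"ormander \cite{DH}. Quantizing a
Poincar\'e map by comparing microlocal solutions at a section is familiar from
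Bogomolny \cite{Bog} and from Sj\"ostrand and Zworski \cite{SZ}. For certain
surfaces of revolution with a cylindrical end, the structure of $S$ was found
earlier by Zelditch and Zworski \cite{ZZ}. What this note contributes is the
short route through \eqref{eq:formula}.

\section{Approximate solutions and the scattering matrix}\label{s:stab}

The resolvent enters the proof only through the following lemma.

\begin{lemma}\label{l:stab}
Suppose that $h$ is not a threshold. Let $f,g\in\HY$, and let $u\in C^\infty(X)$
be equal to $e^{-ir\tau/h}f+e^{ir\tau/h}g$ for $r\ge0$. Then, for $0<b\le1$,
\[
\|\Pi_b(Sf-g)\|_{L^2(Y)}\le M_b(h)\,\|(P-1)u\|_{L^2(X)}.
\]
\end{lemma}

\begin{proof}
The function $e=(P-1)u$ is supported in $\{r\le0\}$. It is orthogonal to every
$L^2$ solution of $(P-1)\phi=0$, by Green's formula, since $u$ and $\partial_ru$
are bounded and $\phi$ decays. Let $w$ and $w_+$ be as in (S2). Then $u-w$ is a
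solution of the form \eqref{eq:F} with $f_+=g-w_+$, so $Sf-g=-\Pi w_+$. Since
$e^{ir\tau/h}$ is unitary on $\HY$,
\[
\|\Pi_bw_+\|^2=\int_0^1\|\Pi_bw(r,\cdot)\|^2\,dr\le M_b(h)^2\|e\|^2.\qedhere
\]
\end{proof}

\section{Microlocal preliminaries}\label{s:prelim}

We consider $h$-dependent operators $A:C^\infty(Y)\to C^\infty(M)$ with smooth
kernels, where $M$ is a manifold. We write $A\equiv A'$ if the kernel of $A-A'$
and all its derivatives are $O(h^\infty)$, locally uniformly. For $M=Y$ this means
that $\|A-A'\|_{H^{-k}\to H^k}=O(h^\infty)$ for every $k$. We shall use the bound
\begin{equation}\label{eq:sob}
\|f\|_{H^k}\le C_kh^{-k}\|f\|_{L^2},\qquad f\in\HY .
\end{equation}
It shows, for example, that left multiplication by $S_U$ or by $\tau^{1/2}\Pi$
preserves $\equiv$.

Let $\Lambda\subset T^*M\times T^*Y$ be a canonical relation. We write
$A\in I(\Lambda)$, and call $A$ a \emph{Fourier integral operator associated
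with} $\Lambda$, if modulo $\equiv$ its kernel is a locally finite sum of terms
\begin{equation}\label{eq:osc}
h^{-(\dim Y+N)/2}\int_{\R^N}e^{i\varphi(x,y',\omega)/h}\,a(x,y',\omega,h)\,d\omega .
\end{equation}
Here $a$ is compactly supported and smooth up to $h=0$. The real phase $\varphi$
is nondegenerate, meaning that the differentials $d(\partial_{\omega_j}\varphi)$
are independent on the critical set $\{\partial_\omega\varphi=0\}$. That set
parametrizes an open subset of $\Lambda$ by
$(x,\partial_x\varphi;y',-\partial_{y'}\varphi)$. We denote by
$\WF(A)\subset\Lambda$ the semiclassical wavefront set of the kernel, with the
sign of the last covariable reversed. Pseudodifferential operators with compact
microsupport are the case $\Lambda=\gr(\mathrm{id})$.

We need three standard facts; see \cite[Chapters 8 and 11]{GS},
\cite[Chapters 10, 11, 14 and 15]{Zw}, and the summary in
\cite[Section 3.2]{Dy}. Let $A\in I(\Lambda)$.
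\begin{enumerate}
\item[(F1)] \emph{Calculus.} Let $Q$ be a semiclassical pseudodifferential
operator; on a product $M=J\times Y$, with $J$ an interval, it may be
differential in $r$ and pseudodifferential in $y$. Then $QA\in I(\Lambda)$ and
$\WF(QA)\subset\WF(A)$, with equality if $Q$ is elliptic on $\WF(A)$. If $\WF(A)$
lies in an open subset $\Lambda'$ of $\Lambda$, then $A\in I(\Lambda')$. If it
has no points over an open subset of $M$, then $A\equiv0$ on that subset.
\item[(F2)] \emph{Functions of $\DY$.} If $\lambda\in C^\infty(\R)$ is constant
outside a compact set, then $\lambda(h^2\DY)$ is pseudodifferential, with
principal symbol $\lambda(|\eta|^2)$ and with microsupport in
$\{|\eta|^2\in\supp\lambda\}$.
\item[(F3)] \emph{Propagation.} Let $M$ be closed, and let $Q$ be a self-adjoint
Schr\"odinger operator or pseudodifferential operator of order zero on $M$, with
principal symbol $q$. Let the Hamilton flow $\Theta_t$ of $q$ act on the first
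factor of $T^*M\times T^*Y$. Then $e^{-itQ/h}A\in I(\Theta_t\Lambda)$, and its
wavefront set is $\Theta_t\WF(A)$. This is locally uniform in $t$, so that
\[
\WF\Big(\int_0^Te^{-itQ/h}A\,dt\Big)\subset\bigcup_{0\le t\le T}\Theta_t\WF(A).
\]
As an operator into functions of $(t,x)\in\R\times M$, the family $e^{-itQ/h}A$
is a Fourier integral operator associated with
$\{(t,-q(z);\Theta_tz;\zeta):(z;\zeta)\in\Lambda\}$.
\end{enumerate}

The operator $\tau$ is not pseudodifferential, because of the singularity of its
symbol at $|\eta|=1$. Given $b\in(0,1)$, choose a smooth positive function
$\lambda$, constant outside a compact set, with $\lambda(s)=\sqrt{1-s}$ on
$[0,b]$, and put $\ttau=\lambda(h^2\DY)$. All powers of $\ttau$ are
pseudodifferential by (F2).

\begin{lemma}\label{l:cut}
Let $A\in I(\Lambda)$, with $M=Y$ or $M=J\times Y$, and suppose that
$|\eta|^2<b$ on the projection of $\WF(A)$ to $T^*M$. Then $\Pi_bA\equiv A$.
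Moreover, any operator with $\Pi_bA\equiv A$ satisfies
\[
\ttau^2A\equiv\tau^2A,\qquad \ttau^{1/2}A\equiv\tau^{1/2}\Pi A,\qquad
e^{\pm ir\ttau/h}A\equiv e^{\pm ir\tau/h}\Pi A .
\]
\end{lemma}

\begin{proof}
Locally in $r$ the set $\WF(A)$ is compact, so by (F2) we have
$A\equiv\theta(h^2\DY)A$ for some $\theta\in C_c^\infty((-1,b))$. Apply
$I-\Pi_b$ to get the first claim. In each of the other relations, the operators
applied to $A$ on the two sides agree on the range of $\Pi_b$. They preserve
$\equiv$, since they and their $r$-derivatives are polynomially bounded between
Sobolev spaces.
\end{proof}

\section{The wave train and the proof of the theorems}\label{s:train}

Fix a compact set $Z\subset\Dk$. Choose $b<1$ such that $|\eta|^2<b$ on
$Z\cup\kappa(Z)$, and let $\ttau$ be as above. The following proposition makes no
assumption on the resolvent.

\begin{proposition}\label{p:train}
Let $B$ be a pseudodifferential operator on $Y$ with microsupport in $Z$. There
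are $K\in I(\gr\kappa)$ with $\Pi_bK\equiv K$, and
$G:C^\infty(Y)\to C^\infty(X)$, such that
\[
G=e^{-ir\tau/h}\Pi B+e^{ir\tau/h}\Pi K\quad\text{for }r\ge0,
\qquad (P-1)G\equiv0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the incident train.} Since $Z$ is compact, there is $T>0$ such that
\begin{equation}\label{eq:T}
r(\Phi_s\nu_-(\zeta))>1\qquad\text{for }\zeta\in Z,\ s\ge T .
\end{equation}
Take $\beta\in C_c^\infty((-2,2T+2))$ equal to $1$ on $[-1,2T+1]$, and set
\[
W=\beta(r)\,e^{-ir\tau/h}\Pi B,\qquad
E=(P-1)W=[P,\beta]\,e^{-ir\tau/h}\Pi B .
\]
The relevant canonical relation is the flow-out
\[
\Lambda=\{(\Phi_s\nu_-(\zeta);\zeta):s\in\R,\ \zeta\in\Dk\}.
\]
It is embedded, because these trajectories escape in both time directions,
locally uniformly in $\zeta$. Over $X_\infty$ it is the disjoint union of an
incoming part $\Lambda_-$, where $\rho<0$, and an outgoing part $\Lambda_+$,
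where $\rho>0$.

Let $\Psi_r$ be the Hamilton flow of $H$. The Hamilton field of
$|\eta|^2=1-H^2$ is $-2H$ times that of $H$, so $\Lambda_-$ consists of the
points $(r,-H(\zeta);\Psi_r\zeta;\zeta)$ with $r>-4$ and $\zeta\in\Dk$. By Lemma
\ref{l:cut}, $W\equiv\beta e^{-ir\ttau/h}B$. Thus (F3), with $Q=\ttau$ and $t=r$,
shows that $W$ and $E$ belong to $I(\Lambda_-)$, with $\zeta\in Z$ on their
wavefront sets.

\smallskip
\emph{Step 2: evolution.} Extend $P$ by reflection to the double of
$\{r\le2T+2\}$, and let $U(t)=e^{-it(P-1)/h}$ on this closed manifold. Since
$|\dot r|\le2$ on the end, the trajectories starting in $\WF(W)$ stay in
$\{r<2T+2\}$ for $0\le t\le T$, so the doubling does not affect them. As
$\Lambda$ is invariant under the flow, (F3) gives $U(T)W\in I(\Lambda)$. Hence
\begin{equation}\label{eq:v}
v:=U(T)W-W=-\frac ih\int_0^TU(t)E\,dt
\end{equation}
belongs to $I(\Lambda)$, with $\zeta\in Z$ on $\WF(v)$.

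The error $E$ has a back part, supported in $\{r\ge2T+1\}$, and a front part,
supported in $\{-2<r\le-1\}$. Under the flow, the wavefront set of the back part
stays in $\{r\ge1\}$ for $0\le t\le T$. That of the front part has already passed
inward through the collar $\mathcal C=\{|r|<1\}$. It can therefore meet
$\mathcal C$ again only on $\Lambda_+$, and by \eqref{eq:T} it lies in $\{r>1\}$
at time $T$. From (F3), (F1) and \eqref{eq:v} we conclude that
\begin{align}
(P-1)U(T)W=U(T)E&\equiv0&&\text{on }\{r<1\},\label{eq:quasi}\\
v&\in I(\Lambda_+)&&\text{on }\mathcal C.\label{eq:out}
\end{align}
On $\Lambda_+$ the value of $|\eta|$ is its value at $\kappa(\zeta)$, so Lemma
\ref{l:cut} also gives $\Pi_bv\equiv v$ on $\mathcal C$.

\smallskip
\emph{Step 3: the reflected wave.} Define $K=v|_{r=0}$; then $\Pi_bK\equiv K$.
Write $v$ on $\mathcal C$ as a sum of integrals \eqref{eq:osc} whose phases
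$\varphi$ parametrize parts of $\Lambda_+$. The flow is tangent to $\Lambda_+$
and $\dot r=2\rho>0$ there, so $dr\ne0$ on the critical set of $\varphi$. That
is, $dr$ and the $d(\partial_{\omega_j}\varphi)$ are linearly independent. It
follows that $\varphi|_{r=0}$ is a nondegenerate phase. Since
\[
\Lambda_+\cap\{r=0\}=\{(\nu_+(\kappa(\zeta));\zeta):\zeta\in\Dk\},
\]
this phase parametrizes a part of the graph of $\kappa$. Setting $r=0$ in the
integrals proves that $K\in I(\gr\kappa)$.

On $\mathcal C$ we have $E=0$, so \eqref{eq:quasi} and Lemma \ref{l:cut} give
\[
(hD_r+\ttau)(hD_r-\ttau)v\equiv(P-1)v\equiv0 .
\]
The symbol $\rho+\lambda(|\eta|^2)$ of the first factor is positive on
$\Lambda_+$. By \eqref{eq:out} and (F1), $(hD_r-\ttau)v\equiv0$, that is,
$\partial_r(e^{-ir\ttau/h}v)\equiv0$. Integrating from $r=0$,
\begin{equation}\label{eq:refl}
v\equiv e^{ir\ttau/h}K\equiv e^{ir\tau/h}\Pi K\qquad\text{on }\mathcal C .
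\end{equation}

\smallskip
\emph{Step 4: extension to the end.} Let $\chi(r)$ be smooth, equal to $1$ for
$r\le-\frac12$ and to $0$ for $r\ge-\frac14$. Put
\[
G=\chi\,U(T)W+(1-\chi)\big(e^{-ir\tau/h}\Pi B+e^{ir\tau/h}\Pi K\big).
\]
The operator in parentheses is annihilated by $P-1$ on the end, and
$U(T)W=e^{-ir\tau/h}\Pi B+v$ on $\mathcal C$. Therefore
\[
(P-1)G=\chi\,U(T)E+[P,\chi]\big(v-e^{ir\tau/h}\Pi K\big)\equiv0,
\]
by \eqref{eq:quasi} and \eqref{eq:refl}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Take $Z=\supp\psi$, and let $B$, $K$, $G$ be as in Proposition \ref{p:train}. For
now let $h$ avoid the thresholds. For $f\in C^\infty(Y)$ and $b\le c\le1$, Lemma
\ref{l:stab} applied to $u=Gf$ gives, for every $k$,
\[
\|\Pi_c(SB-K)f\|_{L^2}\le M_c(h)\,\|(P-1)Gf\|_{L^2}
\le M_c(h)\,O(h^\infty)\,\|f\|_{H^{-k}} .
\]
In view of \eqref{eq:sob},
\begin{equation}\label{eq:key}
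\Pi_cSB\equiv\Pi_cK\equiv K\qquad\text{whenever $M_c$ is polynomially bounded.}
\end{equation}

In Theorem \ref{thm:1} we take $c=1$ and obtain $SB\equiv K$.

In Theorem \ref{thm:2}, a solution \eqref{eq:F} is smooth, and $\Delta_{Y_0}F$ is
another such solution, with data $\DY f$ and $\DY f_+$. So $S$ commutes with
$\DY$, and $S=S_U$. Taking $c=b$, we again obtain
\[
SB\equiv S\Pi_bB=\Pi_bSB\equiv K .
\]

In both cases the choice $B=\Oph(\psi)$ proves the assertion for $S$, together
with \eqref{eq:formula}. For $S_U$ choose $B=\ttau^{-1/2}\Oph(\psi)$ instead. By
Lemma \ref{l:cut},
\begin{equation}\label{eq:SU}
S_U\Oph(\psi)\equiv S_U\tau^{1/2}\Pi B=\tau^{1/2}SB
\equiv\tau^{1/2}\Pi K\equiv\ttau^{1/2}K\in I(\gr\kappa).
\end{equation}

It remains to include the thresholds. We have found a finite sum $K_0$ of
integrals \eqref{eq:osc} such that
$\|S\Oph(\psi)-K_0\|_{H^{-k}\to H^k}\le C_kh^k$ for every $k$ and all small $h$
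outside this discrete set. The operators $K_0$ and $\Oph(\psi)$ are continuous in
$h>0$, and at a threshold $S$ is by definition a limit from below. So the
estimates hold at the thresholds too. The same argument applies to $S_U$.
\end{proof}

\begin{remark}
In (F3), propagation adds the action $\int(\xi\cdot dx-q\,dt)$ to the values of
the phases on their critical sets. In both of our uses of (F3) this is
$\int\xi\cdot dx$ along a trajectory of $\Phi_t$. Hence the phases of $K$ can all
be taken to equal, at $(\kappa(\zeta);\zeta)$, the integral of $\xi\cdot dx$ from
$\nu_-(\zeta)$ to $\nu_+(\kappa(\zeta))$. The theorems thus also hold under the
convention of \cite{GS}, where such a primitive is fixed on the Lagrangian.
\end{remark}

\begin{remark}\label{rmk:sym}
The conclusion for $S_U$ holds on any $X$, without symmetry, as soon as $M_b$ is
polynomially bounded for each $b<1$. Indeed, for $u=Gf$, Green's formula on
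$\{r\le0\}$ gives
\[
h\big(\|\tau^{1/2}\Pi Bf\|^2-\|\tau^{1/2}\Pi Kf\|^2\big)
=\operatorname{Im}\langle(P-1)u,u\rangle=O(h^\infty)\|f\|_{H^{-k}}^2 .
\]
The first norm equals $\|\tau^{1/2}SBf\|$, since $S_U$ is unitary. By
\eqref{eq:key} with $c=b$, we have $\tau^{1/2}\Pi K\equiv\Pi_b\tau^{1/2}SB$.
Pythagoras' theorem and \eqref{eq:sob} now give
$(I-\Pi_b)\tau^{1/2}SB\equiv0$. So $\tau^{1/2}SB\equiv\tau^{1/2}\Pi K$, which is
all that \eqref{eq:SU} requires.
\end{remark}

\end{document}
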